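\documentclass[12pt]{article}
\usepackage{amssymb, url, amsthm, amsmath}
\newtheorem{theorem}{\noindent Theorem}
\newtheorem{lemma}{\noindent Lemma}
\newtheorem{definition}{\noindent Definition}
\newtheorem{corollary}{\noindent Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\title{\textbf{Bounded scaling entropy and discrete spectrum:\\ a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vershik's criterion: {\it an automorphism has a
discrete spectrum if and only if the $\eps$-entropies of the averages of
an admissible metric are bounded for every $\eps>0$}. The automorphism need
not be ergodic, and the metric need not be bounded. Both implications are
obtained by integrating over pairs of points that lie in the same cell of a
finite partition. The harder one reduces to the Cauchy--Schwarz inequality
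and Wiener's computation with spectral measures.
\end{abstract}

\tableofcontents

\section{Introduction}

An automorphism $T$ of a measure space has a {\it discrete}, or pure point,
spectrum if the eigenfunctions of the operator $Uf=f\circ T$ span $L^2$.
For a concrete transformation the eigenfunctions may be very hard to find,
so one wants criteria that do not mention them. Kushnirenko's criterion
\cite{Ku} is of this kind, but it involves the entropies along all
sequences of times. Vershik \cite{V} proposed a criterion that needs just
one metric. Average the first $n$ shifts of the metric, and take the
$\eps$-entropy of the measure with respect to this average. Then
{\it the spectrum is discrete exactly when these entropies stay bounded as
$n$ grows}.

In \cite{V} the criterion is stated for ergodic automorphisms and bounded
admissible metrics. Its counterpart for the Hamming distance between names
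had been found by Ferenczi \cite{Fe}. Vershik, Zatitskiy, and Petrov
\cite{VZP} proved the criterion for all summable admissible metrics; see
also the survey \cite{VVZ}. Other proofs, for compact metric spaces or for
finite partitions, and extensions to amenable groups are given in
\cite{HWY,HLTXY,Yu,YZZ,LYZ}. These arguments pass through an intermediate
property: admissibility of the limit metric, mean equicontinuity, or
precompactness of orbits.

The proof below goes directly from the entropies to the eigenfunctions and
back. Suppose that the space splits into $N$ cells which are small in the
$n$th average metric. Then the first $n$ shifts of a Lipschitz function $f$
are, on average, close to the $N$-dimensional space of functions constant
on the cells. As is familiar from scattering theory, the shifts of a vector
$g$ with continuous spectrum are, on average, almost orthogonal to any
$N$-dimensional space. Since shifts preserve the inner product, $f$ must be
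orthogonal to $g$. All of this is expressed by one inequality,
\eqref{key} below. In the other direction, we use the fact that
$|\varphi(x)-\varphi(y)|$ is an invariant semimetric whenever $\varphi$ is
an eigenfunction. Apart from basic measure theory, the only tool is the
spectral theorem for a unitary operator.

Sections 2 and 3 contain the definitions and two elementary lemmas, which
involve no dynamics. The criterion is proved in Section~4. In Section~5 we
compare the proof with the earlier ones and note a quantitative
consequence.

\section{Admissible metrics and their averages}

Throughout, $(X,\mu)$ is a Lebesgue probability space and $T$ is an
automorphism of it.

\begin{definition}
A (semi)metric $\rho$ defined on a subset of full measure in $X$ is
admissible if it is separable on a subset of full measure and belongs to
$L^1(X\times X,\mu\times\mu)$. Its averages are the admissible
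(semi)metrics
$$
\rho_n(x,y)=\frac1n\sum_{k=0}^{n-1}\rho(T^kx,T^ky).
$$
\end{definition}

By Fubini's theorem, after removing a $T$-invariant null set we may assume
that $\rho$ is defined and separable on all of $X$ and that every function
$\rho(\cdot,a)$ is integrable. Then all Borel sets of $(X,\rho)$ are
measurable. If $\rho$ is a metric, they exhaust the measurable sets
$\bmod\,0$. In \cite{V} this is part of the definition; it also holds
automatically, since a countable family of measurable sets that separates
the points of a Lebesgue space generates its $\sigma$-algebra $\bmod\,0$
\cite{Ro}.

Denote by $\Lip(\rho)$ the set of functions $f:X\to[0,1]$ with
$|f(x)-f(y)|\le\rho(x,y)$.

\begin{lemma}\label{approx}
Let $\rho$ be an admissible semimetric.

{\rm(a)} For every $\eps>0$ there are $f_1,\dots,f_m,h\in L^1(X)$ such that
$h\ge0$, $\int h\,d\mu<\eps$, and
$$
\rho(x,y)\le 2h(x)+\sum_{i=1}^m|f_i(x)-f_i(y)|.
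$$

{\rm(b)} If $\rho$ is a metric, then $\Lip(\rho)$ spans a dense subspace of
$L^2(X)$.
\end{lemma}

\begin{proof}
(a) Take a dense sequence $(a_i)$ and put $f_i=\rho(\cdot,a_i)$,
$h=\min_{i\le m}f_i$. As $m$ grows, $h$ decreases to zero, so
$\int h\,d\mu<\eps$ for large $m$. For an index $i\le m$ with $f_i(x)=h(x)$ we have
$\rho(x,y)\le f_i(x)+f_i(y)\le 2h(x)+|f_i(x)-f_i(y)|$.

(b) The indicator of a nonempty closed set $C$ is the bounded pointwise
limit of the functions $\max(1-j\rho(\cdot,C),0)$, $j\to\infty$, which are
multiples of elements of $\Lip(\rho)$. So a function orthogonal to
$\Lip(\rho)$ has zero integral over every closed set, hence over every
Borel set, and therefore vanishes.
\end{proof}

\section{Entropy and scaling sequences}

\subsection{The two $\eps$-entropies}

Two versions of the $\eps$-entropy appear in \cite{V}, and we treat both.

\begin{definition}
For an admissible semimetric $r$, put
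$$
H_\eps(r)=\inf\{H(\nu): k_r(\mu,\nu)<\eps\}.
$$
Here $\nu=\sum c_i\delta_{x_i}$ is a discrete probability measure,
$H(\nu)=-\sum c_i\ln c_i$, and the Kantorovich distance $k_r(\mu,\nu)$ is
the infimum of the integrals of $r$ over all couplings of $\mu$ and $\nu$.
Further, put $H'_\eps(r)=\ln N$, where $N\ge1$ is the least number of
$r$-balls of radius $\eps$ whose union has measure greater than $1-\eps$.
\end{definition}

Both quantities are nonincreasing in $\eps$, so only small $\eps$ matter.

\begin{definition}
The scaling sequence of $T$ and $\rho$ is bounded if
$\sup_nH_\eps(\rho_n)<\infty$ for every $\eps>0$.\footnote{In \cite{V} a
scaling sequence is a sequence comparable with $H_\eps(\rho_n)$ from above
and from below. The lower bound by a positive constant is automatic for
small $\eps$ if $b=\iint\min(\rho,1)>0$. Indeed, $H'_\eps(\rho_n)=0$ implies
$b\le\iint\min(\rho_n,1)\le4\eps$. So $H'_\eps(\rho_n)\ge\ln2$ for
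$\eps<b/4$, and Lemma~\ref{entropy}(b) transfers the bound to $H$.}
\end{definition}

\subsection{Pairs of points in the same cell}

Let $\xi$ be a finite measurable partition of $X$. We ignore null cells and
write $|\xi|$ for the number of the others. Choose a cell at random
according to $\mu$, and then choose two independent points in it. The
distribution of this pair is the probability measure
$$
d\lambda_\xi(x,y)=\sum_{A\in\xi}
\frac{{\bf 1}_A(x){\bf 1}_A(y)}{\mu(A)}\,d\mu(x)\,d\mu(y).
$$
We need two properties of it. First, {\it both marginals of $\lambda_\xi$
are equal to $\mu$}. Second, the square of its density has integral $|\xi|$
with respect to $\mu\times\mu$, whence
\begin{equation}\label{cs}
\Bigl|\int F\,d\lambda_\xi\Bigr|\le\sqrt{|\xi|}\;\|F\|_2
\qquad\mbox{for all } F\in L^2(X\times X,\mu\times\mu).
\end{equation}

The following lemma relates these measures to the two entropies.

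\begin{lemma}\label{entropy}
Let $r$ be an admissible semimetric, and let $0<\eps<1/2$.

{\rm(a)} If $\int r\,d\lambda_\xi<\eps$, then $H_\eps(r)\le\ln|\xi|$.

{\rm(b)} $H'_{2\eps}(r)\le H_{\eps^2}(r)/\eps$.

{\rm(c)} There is a partition $\xi$ with $|\xi|\le e^{H'_\eps(r)}+1$ and
$\int\min(r,1)\,d\lambda_\xi\le3\eps$.
\end{lemma}

\begin{proof}
(a) In each cell $A$ choose a point $x_A$ at which the function
$y\mapsto\int_Ar(x,y)\,d\mu(x)$ does not exceed its mean over $A$. Moving
each $A$ to $x_A$ costs at most $\int r\,d\lambda_\xi$ and gives a measure
with $|\xi|$ atoms.

(b) Let $(x,z)$ be a coupling of $\mu$ and a discrete measure $\nu$ such that the mean
of $r(x,z)$ is less than $\eps^2$. The mean of $-\ln\nu\{z\}$ is $H(\nu)$.
By Markov's inequality, with probability greater than $1-2\eps$ we have
both $r(x,z)<\eps$ and $\nu\{z\}\ge e^{-H(\nu)/\eps}$. At most
$e^{H(\nu)/\eps}$ atoms satisfy the last inequality, and we take them as
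the centers of the balls.

(c) Make the balls from the definition of $H'_\eps(r)$ disjoint, and add
the complement of their union as one more cell. This cell has measure less
than $\eps$, and the others have diameter at most $2\eps$.
\end{proof}

\section{Criterion for the discreteness of the spectrum}

We begin with the upper bound. A single partition serves all the averages.

\begin{theorem}\label{direct}
If $T$ has a discrete spectrum, then for every admissible semimetric $\rho$
and every $\eps>0$ the sequences $H_\eps(\rho_n)$ and $H'_\eps(\rho_n)$ are
bounded.
\end{theorem}

\begin{proof}
Take $f_i$ and $h$ from Lemma~\ref{approx}(a). Finite sums of
eigenfunctions are dense in $L^2$, hence in $L^1$, so there are such sums
$p_i$ with $\sum_i\|f_i-p_i\|_1<\eps$. Let $\varphi_1,\dots,\varphi_s$ be
the list of all their summands. Then
$$
\rho(x,y)\le u(x)+u(y)+d(x,y),
$$
where
$$
u=2h+\sum_i|f_i-p_i|,\qquad d(x,y)=\sum_l|\varphi_l(x)-\varphi_l(y)|.
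$$
We have $\int u\,d\mu<3\eps$. Since eigenvalues have modulus one,
$d(Tx,Ty)=d(x,y)$ almost everywhere.

Choose simple functions $\psi_l$ with
$\sum_l\|\varphi_l-\psi_l\|_1<\eps$, and a finite partition $\xi$ on whose
cells they are all constant. Then $\psi_l(x)=\psi_l(y)$ for
$\lambda_\xi$-almost all $(x,y)$, so $\int d(x,y)\,d\lambda_\xi<2\eps$. Now
substitute $(T^kx,T^ky)$ into the bound for $\rho$, average over $k$, and
integrate:
$$
\int\rho_n\,d\lambda_\xi\le2\int u\,d\mu+\int d(x,y)\,d\lambda_\xi<8\eps
\qquad\mbox{for all }n.
$$
As $\eps$ is arbitrary, the claim follows from Lemma~\ref{entropy}(a),(b).
\end{proof}

For the converse we use the spectral theorem in the following form. For
every $f\in L^2(X)$ there is a finite measure $\sigma_f$ on the unit circle
with $\langle U^jf,U^kf\rangle=\int z^{j-k}\,d\sigma_f(z)$, and
$\sigma_f\{z\}$ is the squared norm of the projection of $f$ to
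$\ker(U-z)$.

\begin{theorem}\label{converse}
Let $\rho$ be an admissible semimetric such that
$\liminf_nH'_\eps(\rho_n)<\infty$ for every $\eps>0$. Then every
$f\in\Lip(\rho)$ lies in the closed span of the eigenfunctions.
\end{theorem}

\begin{proof}
Let $g$ be a unit vector orthogonal to all eigenfunctions. We must show
that $\langle f,g\rangle=0$. Put
$$
F_n(x,y)=\frac1n\sum_{k=0}^{n-1}f(T^kx)\,\overline{g(T^ky)}.
$$
Expanding the square, we get
$$
\|F_n\|_2^2=\frac1{n^2}\sum_{j,k=0}^{n-1}
\langle U^jf,U^kf\rangle\,\overline{\langle U^jg,U^kg\rangle}
=\iint\Bigl|\frac1n\sum_{k=0}^{n-1}(z\bar w)^k\Bigr|^2
d\sigma_f(z)\,d\sigma_g(w).
$$
The integrand is at most $1$ and tends to zero for $z\ne w$. The diagonal
$z=w$ is a null set, because $\sigma_g$ has no atoms. Hence
$\|F_n\|_2\to0$.

For any finite partition $\xi$ and any $k$, the integral of
$f(T^ky)\overline{g(T^ky)}$ with respect to $\lambda_\xi$ equals
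$\langle f,g\rangle$. Therefore
$$
\langle f,g\rangle=\int F_n\,d\lambda_\xi+
\frac1n\sum_{k=0}^{n-1}\int
\bigl(f(T^ky)-f(T^kx)\bigr)\,\overline{g(T^ky)}\,d\lambda_\xi.
$$
Estimate the first term by \eqref{cs}. To the second one apply the
Cauchy--Schwarz inequality in $(k,x,y)$, noting that
$\int|g(T^ky)|^2d\lambda_\xi=1$ and that the average of
$|f(T^ky)-f(T^kx)|^2$ over $k$ is at most $\min(\rho_n(x,y),1)$. This gives
\begin{equation}\label{key}
|\langle f,g\rangle|\le\sqrt{|\xi|}\;\|F_n\|_2+
\Bigl(\int\min(\rho_n,1)\,d\lambda_\xi\Bigr)^{1/2}.
\end{equation}
Fix $\eps$, and for each $n$ take the partition that
Lemma~\ref{entropy}(c) provides for $\rho_n$. Along a subsequence of $n$
the numbers $|\xi|$ are bounded, so \eqref{key} yields
$|\langle f,g\rangle|\le\sqrt{3\eps}$. Let $\eps\to0$.
\end{proof}

The criterion now follows. Since its first condition does not involve
$\rho$, the other two hold for every admissible metric as soon as they hold
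for one. It thus contains the main theorem of \cite{V} (Theorem~6 there).

\begin{theorem}\label{main}
Let $T$ be an automorphism of a Lebesgue space, and let $\rho$ be an
admissible metric. The following conditions are equivalent.

{\rm1)} The spectrum of $T$ is discrete.

{\rm2)} The scaling sequence of $T$ and $\rho$ is bounded.

{\rm3)} $\liminf_nH'_\eps(\rho_n)<\infty$ for every $\eps>0$.

\noindent Condition~{\rm2)} may also be stated with $H'$ in place of $H$.
\end{theorem}

\begin{proof}
By Theorem~\ref{direct}, 1) implies both versions of 2). Either version
implies 3), by Lemma~\ref{entropy}(b) in the case of $H$. Finally, 3)
implies 1) by Theorem~\ref{converse} and Lemma~\ref{approx}(b).
\end{proof}

We also recover the test for continuous spectrum from \cite{V}.

\begin{corollary}
If the scaling sequence is unbounded for some admissible semimetric, then
the spectrum of $T$ has a continuous component. If it is unbounded for
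every admissible semimetric that is not zero almost everywhere, then all
eigenfunctions of $T$ are constant.
\end{corollary}

\begin{proof}
The first claim restates Theorem~\ref{direct}. A nonconstant eigenfunction
$\varphi$ gives a nonzero admissible semimetric $|\varphi(x)-\varphi(y)|$
that is equal to all its averages. Its entropies are finite by
Theorem~\ref{direct} applied to the identity automorphism.
\end{proof}

\section{Comparison with earlier proofs and concluding remarks}

\subsection{The earlier proofs}

The argument of \cite{V} realizes $T$ as a translation of a compact group
and studies the limit of the metrics $\rho_n$. The proof in \cite{VZP}
rests on a theory of the cone of admissible metrics, with a special norm
and compactness criteria for it. In \cite{HLTXY,Yu}, the pointwise ergodic
theorem on $X\times X$ and Egorov's theorem are used to make the covers
independent of $n$, which leads to mean equicontinuity. The recent paper
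\cite{LYZ} works with precompact families of partitions. These papers also
obtain results, for instance on mean equicontinuity, that we do not reprove.

The closest argument we know is that of Yu, Zhang, and Zhang
\cite[Section~2]{YZZ}, whose converse part is inspired by \cite{VZP}. For
the upper bound they approximate a function by elements of
finite-dimensional invariant subspaces, and Theorem~\ref{direct} uses the
same idea; see also \cite[Proposition~4.1]{HWY} for this implication. They
then need the pointwise ergodic theorem and the theorems of Egorov and
Lusin, all of which we replace by one integration against $\lambda_\xi$.
For the converse they make the covers independent of $n$, approximate the
shifts by step functions, apply the pigeonhole principle in a
finite-dimensional ball, and count overlaps of shifted sets of times. This
shows that orbits are precompact, and the description of almost periodic
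functions finishes the proof. Inequality \eqref{key} replaces this whole
chain. It holds for each $n$ and each partition separately, so the covers
for different $n$ never have to be compared.

Some other ingredients are borrowed. The distance functions in
Lemma~\ref{approx}(a) and the averaging choice of centers in
Lemma~\ref{entropy}(a) have analogs in \cite{VZP}, and estimates relating
$H$ and $H'$ go back to \cite{V}. The proof that $\|F_n\|_2\to0$ is the
classical computation of Wiener and of Koopman and von Neumann \cite{KN}.
Testing such averages against an operator of finite rank is the mechanism
of the RAGE theorem in scattering theory \cite{RS}. What we add is its use
for the scaling entropy through \eqref{key}, which we have not found in the
literature.

\subsection{Partitions and lower bounds}

Theorems~\ref{direct} and~\ref{converse} apply to semimetrics. Take the
semimetric that equals $0$ within the cells of a finite partition and $1$
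between them. Its averages are the Hamming distances between names, and
$\Lip(\rho)$ contains the indicators of the cells. So the spectrum is
discrete if and only if the Hamming covering numbers are bounded for every
finite partition. This is Ferenczi's theorem \cite{Fe} in the nonergodic
form due to Yu \cite{Yu}.

Inequality \eqref{key} also gives rates of growth. Let $\rho$ be an
admissible metric, and suppose that the spectrum of $T$ has an absolutely
continuous component. Then there is a unit vector $g$ such that $\sigma_g$
has a density, bounded by some $M$, with respect to the normalized Lebesgue
measure. By Lemma~\ref{approx}(b), $c=|\langle f,g\rangle|>0$ for some
$f\in\Lip(\rho)$. The formula for $\|F_n\|_2^2$ and Parseval's identity give
$\|F_n\|_2^2\le M/n$. For $\eps\le c^2/12$, inequality \eqref{key} and
Lemma~\ref{entropy}(c) yield $e^{H'_\eps(\rho_n)}+1\ge c^2n/(4M)$, and hence
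$$
H'_\eps(\rho_n)\ge\ln n-O(1).
$$

\end{document}
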